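\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Representations below cubic growth]{Irreducible representations of inverse semigroups below cubic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite dimensional simple modules of an inverse semigroup are induced from the local groups of its groupoid of filters.
We extend this description to infinite dimensions by replacing dimension with growth.
If a finitely generated inverse semigroup acts irreducibly, over any field, and its elements of length at most $n$ span a space of operators of dimension $o(n^3)$, then the representation has the same kernel as one induced from a simple module of a local group.
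No condition is placed on the groups.
The bound is exact: over every countable field the conclusion fails for a representation of growth $O(n^3)$.
\end{abstract}

\maketitle

\section{Introduction and motivation}

The irreducible matrix representations of an inverse semigroup $S$ over a field $k$ were determined by Munn \cite{Munn}.
Steinberg \cite{S} recast the answer in terms of Paterson's \'etale groupoid, and Lawson, Margolis and Steinberg \cite{LMS} derived it from their description of that groupoid as the groupoid $\mathcal L(S)$ of filters.
Their Theorem~4.6 says that the finite dimensional simple $kS$-modules are the modules $\Ind_x(N)$, where $x$ is an identity of $\mathcal L(S)$ of finite index and $N$ is a finite dimensional simple module for the local group $G_x$.

Infinite dimensional simple modules need not be induced, so one asks instead whether each has the same annihilator as an induced simple module.
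This is Exel's algebraic Effros--Hahn conjecture.
Following work of Dokuchaev and Exel \cite{DE} and Demeneghi \cite{D}, Steinberg \cite{S2} showed that every primitive ideal is the annihilator of some $\Ind_x(N)$.
He could take $N$ simple provided that all non-zero modules for the local groups have maximal submodules.
The conjecture also holds for ultragraph algebras \cite{DGN}.
It is false in general: Otero S\'anchez \cite{OS} has given a counterexample in characteristic $p$ based on the lamplighter group.

In this paper we leave the field and the groups arbitrary and, as in \cite{LMS}, restrict the size of the representation.
Let $S$ be finitely generated, let $M$ be a simple module, and let $\beta(n)$ be the dimension of the space of operators on $M$ spanned by the elements of length at most $n$.
Then $M$ is finite dimensional exactly when $\beta$ is bounded.

There are two main results.
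The first, Theorem~\ref{main}, shows that if $\beta(n)=o(n^3)$ then $M$ has the annihilator of an induced simple module.
This accounts for every primitive quotient of $kS$ of Gelfand--Kirillov dimension less than $3$.
The second, Theorem~\ref{sharp}, shows that $o(n^3)$ cannot be replaced by $O(n^3)$ over any finite or countably infinite field.
We have not found the best exponent when only uncountable fields are allowed, but we show that it lies between $3$ and $4$.

The exponent arises as follows.
An infinite orbit contributes one factor of $n$ for the starting point of an arrow and another for its end point, so the local groups must contribute less than $n$.
We show that this forces every non-zero ideal to contain idempotents supported on the local groups.

Several ideas are borrowed.
Section~2 is a version of material in \cite{D,S2}.
Lemma~\ref{hankel} is a linear form of an argument of Karp \cite{Karp} on automata, and Nekrashevych \cite{N} related the growth of groupoid algebras to the complexity of orbits.
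Descending chains of idempotents were used to prove primitivity by Fisher and Snider \cite{FS}.
In Section~5 we obtain simple modules from non-nilpotent homogeneous elements, as in \cite{OS}, and we place a countable ring inside a finitely generated algebra of small growth, in the spirit of \cite{Bell}.

Our reference for inverse semigroups is \cite{Law}.
Modules are left modules.
An algebra is \emph{locally finite} if its finitely generated subalgebras are finite dimensional.
We take $S$ to be a monoid.
This loses nothing, since adjoining an identity adds just one filter, and $S$ annihilates the module induced from it.

\section{Filters and matrices}

We begin by writing elements of $kS$ as matrices over the local group algebras, and then do the same for quotients of $kS$.

\subsection{Induced modules}

The following facts are taken from \cite{LMS,S}.
The identities of $\mathcal L(S)$ correspond to the filters in the semilattice $E(S)$, and form a compact totally disconnected Hausdorff space $X$.
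The algebra $kE(S)$ is the algebra of locally constant functions $X\to k$, an idempotent $e$ being the characteristic function of $\{x\colon e\in x\}$.
Thus $1_U\in kS$ for every clopen set $U$.
All neighbourhoods below are clopen.

If $s^{-1}s\in x$, the filter $(sx)^{\uparrow}$ is an arrow from $x$ to a point $s\cdot x$, and we call it the \emph{germ} of $s$ at $x$.
Every arrow is a germ.
Two elements $s,s'$ giving arrows that end at $y$ give the same arrow if and only if $es=es'$ for some $e\in y$.
We have $s1_U=1_{s\cdot U}s$.
The point $x$ has \emph{finite index} if its orbit is finite.

Fix $x$, with orbit $O$, and choose arrows $\gamma_y\colon x\to y$ for $y\in O$, with $\gamma_x$ the identity.
Assign to $s\in S$ the $O\times O$ matrix with entry $\gamma_{s\cdot z}^{-1}(sz)^{\uparrow}\gamma_z\in G_x$ in position $(s\cdot z,z)$ whenever $s\cdot z$ is defined, and zeros elsewhere.
This extends to a homomorphism $a\mapsto(a_{yz})$ from $kS$ to the row- and column-finite matrices over $kG_x$.
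Changing the $\gamma_y$ multiplies entries on each side by group elements, and moving $x$ within $O$ transports everything along an isomorphism of local groups.
The module $\Ind_x(N)$ consists of the finitely supported columns with entries in $N$.

We use two results of Steinberg \cite[Proposition~7.19 and Theorem~7.26]{S}.
If $N$ is simple then so is $\Ind_x(N)$.
Conversely, a simple module containing a non-zero vector fixed by $1_U$ for all neighbourhoods $U$ of $x$ is isomorphic to $\Ind_x(N)$ for some simple $N$.

\begin{lemma}\label{rows}
Let $I$ be an ideal of $kS$ and put $I_x=\{a_{xx}\colon a\in I\}$.
\begin{enumerate}
\item $I_x$ is an ideal containing all entries of all elements of $I$. In particular, $I$ annihilates $\Ind_x(N)$ if and only if $I_xN=0$.
\item Given $c\in I_x$ and $y,z\in O$, some element of $I$ has $c$ in position $(y,z)$ and zeros elsewhere in row $y$.
\item Row $y$ of $a\in kS$ has all its entries in $I_x$ if and only if $1_Ua\in I$ for some neighbourhood $U$ of $y$.
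\end{enumerate}
\end{lemma}
\begin{proof}
If $s$ and $t$ have germs $\gamma_yg$ and $\gamma_zh$ at $x$, where $g,h\in G_x$, then
\[(s^{-1}at)_{xx}=g^{-1}a_{yz}h\quad\text{and}\quad(sat^{-1})_{yz}=ga_{xx}h^{-1}.\]
The first formula gives (1).
The second gives (2), after right multiplication by a suitable $1_V$ to remove the finitely many other entries of the row.

For (3), suppose the entries lie in $I_x$.
By (2) we may subtract an element of $I$ and assume that row $y$ of $a$ is zero.
Choose $U$ so that $1_Us=0$ for the terms $s$ of $a$ with $ss^{-1}\notin y$, and $1_Us=1_Us'$ for terms giving the same arrow into $y$.
Then $1_Ua=0$.
The converse follows from (1).
\end{proof}

\subsection{Supports}

The \emph{support} of a vector $m$ in a $kS$-module is the set of $y\in X$ such that $1_Um\ne0$ for every neighbourhood $U$ of $y$.
It is closed, and by compactness it is empty only if $m=0$.
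Also $\supp(sm)\subseteq s\cdot\supp(m)$.

\begin{lemma}\label{finite}
Let $M$ be simple, and let $x\in\supp(m_0)$ for some $m_0\in M$.
Then the support of each non-zero vector meets the orbit $O$ of $x$.
If $O$ is finite then $M\cong\Ind_x(N)$ with $N$ simple.
\end{lemma}
\begin{proof}
The first claim holds because $m_0\in kSm$ whenever $m\neq0$.
If $O$ is finite, choose $V$ with $V\cap O=\{x\}$ and put $m=1_Vm_0\ne0$.
For each neighbourhood $U$ of $x$ the support of $m-1_Um$ misses $O$, so $1_Um=m$.
\end{proof}

From now on $B=kS/I$ is a quotient algebra, $B_x=kG_x/I_x$, and elements of $kS$ also denote their images in $B$.
By Lemma~\ref{rows}, each $b\in B$ has a matrix over each $B_x$, and each ideal $J$ of $B$ gives an ideal $J_x$ of $B_x$.
Regarding $B$ as a left module, we have $y\in\supp(b)$ exactly when row $y$ of $b$ is non-zero.
Hence $b$ is determined by its matrices.

The set $Y=\supp(1)$ is closed and invariant, and the image $C$ of $kE(S)$ in $B$ is the algebra of locally constant functions on $Y$.
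We call $b$ \emph{diagonal} if all its matrices are diagonal.
Diagonal elements commute with $C$.

\section{Growth}

In this section we compare the growth of $B$ with that of the algebras $B_x$.

Let $\Phi\subseteq S$ be finite and closed under inverses.
We write $\sigma_\Phi(n)$ for the dimension of the subspace of $B_x$ spanned by the germs at $x$ of those words of length at most $n$ in $\Phi$ that fix $x$.
We say that $x$ is \emph{slow} if $\liminf\sigma_\Phi(n)/n=0$ for every such $\Phi$.

\begin{lemma}\label{locfin}
If $x$ is slow then $B_x$ is locally finite.
\end{lemma}
\begin{proof}
Otherwise we can choose $\Phi$, consisting of elements that fix $x$, whose germs generate an infinite dimensional subalgebra.
The spans defining $\sigma_\Phi(n)$ then increase strictly, so $\sigma_\Phi(n)\geq n$.
\end{proof}

For the rest of the section, $\Phi$ generates $S$, and $\beta(n)$ is the dimension of the span in $B$ of the words of length at most $n$.

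\subsection{Separating the points of an orbit}

For a word $w$ in $\Phi$, put $h(w)=1$ if $w\cdot x$ is defined and $h(w)=0$ otherwise.
Let $\rho(n)$ be the rank over $k$ of the matrix $(h(uv))_{|u|,|v|\le n}$.

A function on words is \emph{rational of dimension $d$} if it has the form $w\mapsto\lambda(w\xi)$ for a linear action of the letters on a $d$-dimensional space, a vector $\xi$ and a functional $\lambda$.
Rational functions of dimensions $d$ and $d'$ that agree on the words of length less than $d+d'$ are equal \cite{BR}.

\begin{lemma}\label{hankel}
If $x$ has infinite index then $\rho(n)>n/4$ for infinitely many $n$.
\end{lemma}
\begin{proof}
The points of $O$ are distinct characters of $E(S)$ and so are linearly independent.
When $v\cdot x$ is defined, $h(uv)$ is the value of this character at $u^{-1}u$.
Hence the non-decreasing function $\rho$ is unbounded, and $h$ is not rational.

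Call $n$ \emph{flat} if $\rho(n)=\rho(n+1)$.
We claim that $h$ then agrees on words of length at most $n+1$ with a rational function $h_n$ of dimension $\rho(n)$.
Let $S$ act linearly on $kO$, with undefined products equal to zero, and let $\lambda$ be the sum of the coefficients.
Let $W_j$ be the span of the $v\cdot x$ with $|v|\le j$, and put
\[K_i=\{\xi\in kO\colon\lambda(u\xi)=0\text{ whenever }|u|\le i\}.\]
The dimension of $W_j/(W_j\cap K_i)$ is non-decreasing in $i$ and $j$, and so equals $\rho(n)$ for all $i,j\in\{n,n+1\}$.
Therefore $W_{n+1}\cap K_n=W_{n+1}\cap K_{n+1}$, and $W_n$ maps onto $Q=W_{n+1}/(W_{n+1}\cap K_{n+1})$.
A letter maps $W_n$ into $W_{n+1}$ and $W_n\cap K_{n+1}$ into $W_{n+1}\cap K_n$, so it induces an endomorphism of $Q$.
These endomorphisms, the image of $x$ and the functional $\lambda$ define $h_n$.

Suppose that $\rho(n)\le n/4$ for all large $n$.
Then for large $n$ the interval $[n,2n)$ contains a flat number.
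Consecutive large flat numbers $n<n'$ thus satisfy $n'\le2n+1$, whence $\rho(n)+\rho(n')\le n+1$ and $h_n=h_{n'}$.
So the $h_n$ eventually coincide, and $h$ is rational.
This is a contradiction.
\end{proof}

\subsection{The growth inequality}

\begin{proposition}\label{growth}
We have $\beta(5n)\ge\rho(n)^2\sigma_\Phi(n)$.
Consequently, if $x$ has infinite index and $\beta(n)=o(n^3)$ then $x$ is slow.
If moreover $\beta(n)=O(n^2)$ then $B_x$ is finite dimensional.
\end{proposition}
\begin{proof}
Choose an invertible submatrix $(h(u_iv_j))$ of size $\rho(n)$.
The points $y_j=v_j\cdot x$ are defined and distinct.
Suitable linear combinations $p_j$ of the idempotents $u_i^{-1}u_i$ satisfy $p_j(y_{j'})=\delta_{jj'}$.
Take $\gamma_{y_j}$ to be the germ of $v_j$.
(If some $y_j=x$, replace $v_j$ by the empty word.)

Choose $\sigma_\Phi(n)$ words $g_l$ of length at most $n$ which fix $x$ and have linearly independent germs in $B_x$.
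Each element $v_ig_lv_j^{-1}p_j$ is a combination of words of length at most $5n$.
In the columns indexed by the $y_{j'}$, its only non-zero entry is the germ of $g_l$, in position $(y_i,y_j)$.
These elements are therefore linearly independent, which proves the inequality.

By Lemma~\ref{hankel}, $\sigma_\Phi(n)\le16\beta(5n)/n^2$ for infinitely many $n$.
Any other finite set $\Psi$ satisfies $\sigma_\Psi(n)\le\sigma_\Phi(Ln)$ for some constant $L$.
Both consequences follow.
\end{proof}

\section{Primitive ideals}

We now show that a single slow point in the support of a simple module is enough to make its annihilator induced.
The inducing module will be obtained from a descending chain of diagonal idempotents.

\subsection{Diagonal idempotents}

An idempotent of $B_y$ has no obvious diagonal lift, because elements fixing $y$ may move points arbitrarily near $y$.
The next lemma confines this movement to finite orbits.

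\begin{lemma}\label{corner}
Let $y\in Y$ with $B_y$ locally finite, and let $\Phi$ be a finite set of elements fixing $y$, closed under inverses.
Then $y$ has arbitrarily small neighbourhoods $U$ such that, with $e=1_U\in B$,
\begin{enumerate}
\item $es=se$ and $ess^{-1}=e$ for all $s\in\Phi$;
\item the group $\Lambda$ generated by the units $es$ of $eBe$ spans a finite dimensional algebra;
\item $\Lambda$ acts on $U\cap Y$ through a finite group.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_0$ be any neighbourhood of $y$ on which all members of $\Phi$ are defined.
Choose $L$ so that, in $B_y$, the germ of every word in $\Phi$ is a combination of germs of words of length at most $L$.
Apply Lemma~\ref{rows}(3) to these relations for the words of length $L+1$.
It shows that, for every small neighbourhood $V$ of $y$, the finite dimensional space
\[W=\operatorname{span}\{1_Vv\colon|v|\le L\}\subseteq B\]
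satisfies $W\Phi\subseteq W$.
Take $V$ so small that each $v^{-1}$ with $|v|\le L$ is defined on $V$ and maps it into $U_0$.
Let $U\subseteq U_0$ be the union of these sets $v^{-1}\cdot V$.
Then $e$ is the join in $C$ of the idempotents $e_v=v^{-1}1_Vv$.

(1) Since $1_Vv=ve_v$, an idempotent $c\in C$ satisfies $wc=w$ for all $w\in W$ if and only if $e\le c$.
Let $s\in\Phi$.
Then $e\le s^{-1}s$ and $e\le ss^{-1}$, by the choice of $U_0$.
For $w\in W$ we have $ws^{-1}\in W$, so $ws^{-1}es=ws^{-1}s=w$.
Thus $e\le s^{-1}es$.
Likewise $e\le ses^{-1}$, which gives $s^{-1}es\le e$.
Hence $s^{-1}es=e$ and $es=se$.

(2) Write $e=\sum c_ve_v$ with $c_v\in C$.
For every word $u$, the element $eu$ lies in the finite dimensional space $\sum c_vv^{-1}W$.

(3) The group $\Lambda$ normalizes $eC$ and so acts on $U\cap Y$.
For $z\in U\cap Y$, row $z$ of $g\in\Lambda$ has exactly one non-zero entry, in column $g^{-1}\cdot z$.
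So the dimension in (2) bounds the size of every orbit.
Since $\Lambda$ is finitely generated, it has only finitely many subgroups of bounded index, and their intersection acts trivially.
\end{proof}

Call a subalgebra of $B$ \emph{elementary} if it is spanned by finitely many elements of the form $1_Vs$.

\begin{proposition}\label{lift}
Let $f\in B$ be a diagonal idempotent and $J$ an ideal.
Suppose that $B_y$ is locally finite and that $f_{yy}J_yf_{yy}$ contains a non-zero idempotent.
Then $fJf$ contains a non-zero diagonal idempotent that lies in an elementary subalgebra.
\end{proposition}
\begin{proof}
Choose linear combinations $a$ and $b$ of elements of $S$ fixing $y$, such that $a_{yy}$ is the given idempotent and $b_{yy}=f_{yy}$.
By Lemma~\ref{rows}, every small neighbourhood $U$ of $y$ satisfies
\[1_Ua\in J,\qquad1_Ua^2=1_Ua=1_Ubab,\qquad1_Ub=1_Uf.\]
Choose such a $U$ by Lemma~\ref{corner}, with $\Phi$ containing the terms of $a$ and $b$.
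Let $F$ be the span of $\Lambda$.
Then $ef\in F$, and $\varepsilon=ea$ is a non-zero idempotent in $F\cap fJf$.

Put $Z=\Lambda\cdot\supp(\varepsilon)$.
Choose $z_1\in\supp(\varepsilon)$ whose $\Lambda$-orbit $\{z_1,\dots,z_d\}$ is as large as possible.
By Lemma~\ref{corner}(3), the $z_i$ have disjoint neighbourhoods $V_i$ in $U\cap Y$ that are permuted by $\Lambda$.
The stabilizer $\Lambda_i$ of $V_i$ has index $d$.
The stabilizer of a point of $Z\cap V_i$ lies in $\Lambda_i$ and has index at most $d$.
Therefore $\Lambda_i$ fixes $Z\cap V_i$ pointwise.

The algebra $F'=\sum_i1_{V_i}F$ is elementary, and its identity $e'=\sum_i1_{V_i}$ commutes with $F$.
The idempotent $e'\varepsilon$ is non-zero because $z_1\in\supp(\varepsilon)$.
Let $K\subseteq J$ be the ideal it generates in $F'$.
Every element of $K$ has support in $Z$.

The idempotents $f_i=1_{V_i}f$ belong to $F'$ and have sum $e'f\ge e'\varepsilon$.
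Choose a simple quotient algebra of $F'$ in which $e'\varepsilon$ survives.
Then $K$ maps onto it, and some $f_i$ survives too.
So the finite dimensional algebra $f_iKf_i$ is not nilpotent, and it contains a non-zero idempotent $f'\in fJf$.

Finally, $f'\in1_{V_i}F1_{V_i}$ is a combination of elements $1_{V_i}g$ with $g\in\Lambda_i$.
Its non-zero rows are indexed by points of $Z\cap V_i$, which these $g$ fix.
Thus $f'$ is diagonal.
\end{proof}

\subsection{The main result}

Let $M$ be a simple $kS$-module and let $B=kS/\Ann(M)$.
We first use slowness to supply the local idempotents required by Proposition~\ref{lift}.

\begin{proposition}\label{descend}
Suppose that some vector of $M$ has a slow point $x$ in its support.
Let $f$ be a non-zero diagonal idempotent and $J$ a non-zero ideal of $B$.
Then $fJf$ contains a non-zero diagonal idempotent that lies in an elementary subalgebra.
\end{proposition}
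\begin{proof}
Choose $0\ne m\in fM$.
Since $M$ is simple and faithful, $Jm=M$, and so $am=m$ for some $a\in fJf$.
By Lemma~\ref{finite}, $\supp(m)$ contains a point $y_0$ of the orbit of $x$.
As $a^nm=m$, row $y_0$ of $a^n$ is non-zero.
Hence for each $n$ there are points $y_1,\dots,y_n$ such that the products
\[c_j=a_{y_0y_1}a_{y_1y_2}\cdots a_{y_{j-1}y_j}\in B_x\qquad(1\le j\le n)\]
are all non-zero.

Suppose that every entry of $a$ lies in the Jacobson radical of $B_x$.
Then $c_1,\dots,c_n$ are linearly independent, since a relation would give $c_j(1-r)=0$ with $r$ in the radical.
Let $\Phi$ consist of the terms of $a$, an element taking $x$ to $y_0$, and their inverses.
We may assume that $\gamma_z$ is the germ of a shortest word in $\Phi$ taking $x$ to $z$, whenever there is such a word.
Then $\gamma_{y_j}$ has length at most $j+1$, and $c_j$ is a combination of germs of words of length at most $2j+2$.
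So $\sigma_\Phi(2n+2)\ge n$ for every $n$, contrary to slowness.

Thus some entry $a_{yz}$ lies outside the radical, and the right ideal $a_{yz}B_x$ is not nil.
Since $B_x$ is locally finite by Lemma~\ref{locfin}, this right ideal contains a non-zero idempotent $\eta$.
We have $\eta\in J_x$ and $f_{yy}\eta=\eta$.
Therefore $\eta f_{yy}$ is a non-zero idempotent of $f_{yy}J_xf_{yy}$.
Move the base point to $y$ and apply Proposition~\ref{lift}.
\end{proof}

\begin{theorem}\label{slow}
Let $S$ be countable, and suppose that some vector of $M$ has a slow point in its support.
Then $\Ann(M)=\Ann(\Ind_y(N))$ for some $y\in X$ and some simple $kG_y$-module $N$.
\end{theorem}
\begin{proof}
There are countably many elementary subalgebras.
Each is finite dimensional, so its idempotents generate only finitely many ideals.
We can therefore list as $J^{(1)},J^{(2)},\dots$ the ideals of $B$ generated by a non-zero idempotent of an elementary subalgebra.
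By Proposition~\ref{descend} with $f=1$, every non-zero ideal contains one of them.

Starting from $f_0=1$, the same proposition gives non-zero diagonal idempotents
\[f_n\in f_{n-1}J^{(n)}f_{n-1}\qquad(n\ge1).\]
Their supports are non-empty, compact and decreasing, so they have a common point $y$.
The entries $(f_n)_{yy}$ form a descending chain of non-zero idempotents of $B_y$.
The elements $1-(f_n)_{yy}$ thus generate a proper left ideal, and so some simple $B_y$-module $N$ has a non-zero vector fixed by every $(f_n)_{yy}$.

Now $\Ind_y(N)$ is a $B$-module by Lemma~\ref{rows}, and no $f_n$ annihilates it.
Its annihilator in $B$ contains no $J^{(n)}$ and is therefore zero.
\end{proof}

We can now prove the extension of \cite[Theorem~4.6]{LMS}, which corresponds to case (a).

\begin{theorem}\label{main}
Let $k$ be a field, $S$ an inverse semigroup, $M$ a simple $kS$-module and $B=kS/\Ann(M)$.
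Assume one of the following.
\begin{itemize}
\item[(a)] $M$ is finite dimensional.
\item[(b)] $S$ is countable and $B$ is locally finite.
\item[(c)] $S$ is finitely generated and $B$ has growth $\beta(n)=o(n^3)$.
\end{itemize}
Then there are an identity $y$ of $\mathcal L(S)$ and a simple $kG_y$-module $N$ such that either
\begin{enumerate}
\item $y$ has finite index and $M\cong\Ind_y(N)$; or
\item $y$ has infinite index, $\Ann(M)=\Ann(\Ind_y(N))$, and $kG_y$ acts on $N$ through a locally finite algebra.
\end{enumerate}
If (c) holds with $\beta(n)=O(n^2)$, then $N$ is finite dimensional in case (2).
\end{theorem}
\begin{proof}
Choose $x$ in the support of a vector of $M$; its orbit lies in $Y$.
If $x$ has finite index then Lemma~\ref{finite} gives (1).
This always happens under (a), since $C$ is then finite dimensional.

Suppose that $x$ has infinite index.
Every point of infinite index is slow: under (b) because each $\sigma_\Phi$ is bounded, and under (c) by Proposition~\ref{growth}.
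So Theorem~\ref{slow} provides $y$ and $N$.
The infinite dimensional algebra $C$ acts faithfully on $\Ind_y(N)$, through functions on the orbit of $y$.
Hence $y$ has infinite index.
The remaining assertions follow from Lemma~\ref{locfin} and Proposition~\ref{growth}, applied at $y$.
\end{proof}

\begin{corollary}
Let $S$ be finitely generated and let $kS/I$ have Gelfand--Kirillov dimension less than $3$.
Then $I$ is primitive if and only if it is the annihilator of a module induced from a simple module of a local group of $\mathcal L(S)$.
\end{corollary}

\begin{remark}
Equality of annihilators in (2) cannot be improved to isomorphism.
Let $Z$ be a Sturmian subshift, let $T$ be the shift, and let $C_Z$ be the algebra of locally constant functions $Z\to k$.
The algebra $C_Z\rtimes\langle T\rangle$ has quadratic growth \cite{N}.
It is spanned by the inverse monoid generated by $T$ and the characteristic function of a one-letter cylinder.
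Its module $C_Z$ is simple because $Z$ is minimal.
It is not induced, because its non-zero vectors all have infinite support.
\end{remark}

\section{The limits of the theorem}

In this section we construct primitive ideals that are not induced.
Both constructions end with the following observation, used in the same way in \cite{OS}.

\begin{lemma}\label{graded}
Let $A$ be a unital $\mathbb Z$-graded algebra and let $a$ be homogeneous of degree $1$ and not nilpotent.
Then $aM\neq0$ for some simple $A$-module $M$.
\end{lemma}
\begin{proof}
A left inverse of $1-a$ would have the non-zero component $a^n$ in every degree $n\ge0$, which is impossible.
So $1-a$ lies in a maximal left ideal, and we take the quotient.
\end{proof}

\subsection{A representation of cubic growth}

Let $k$ be finite or countably infinite, and let $R$ be the localization of $k[t]$ at the ideal $(t)$.
List the polynomials with non-zero constant term as $p_0,p_1,\dots$, with repetitions allowed, so that $\deg p_j\le j$.
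We shall make each $p_j$ invertible by attaching it to a long cycle.

Put $\ell_j=2^{j^2}$ and $D_j=2^{j^2+j}$, so that $D_j\le\ell_{j+1}$.
For $i\in\mathbb Z$, let $\nu(i)$ be the largest $j$ such that $D_j$ divides $3i+1$.
The set $\{\nu\ge j\}$ is then a residue class modulo $D_j$.
Consider the free $R$-module with basis
\[\Omega=\{(i,r)\colon i\in\mathbb Z,\ 0\le r<\ell_{\nu(i)}\},\]
pictured as a line with a cycle attached at each vertex $(i,0)$.
Define three operators on it.
\begin{itemize}
\item $b$ sends $(i,0)$ to $(i+1,0)$ and kills the other basis vectors.
\item $c$ sends $(i,r)$ to $(i,r+1)$, except that it sends $(i,\ell_{\nu(i)}-1)$ to $p_{\nu(i)}\cdot(i,0)$.
\item $u$ is multiplication by $1+t$.
\end{itemize}
These are partial permutations of $\Omega$ weighted by units of $R$, so they generate an inverse monoid $S$.
Let $A$ be the $k$-span of the operators in $S$.

\begin{lemma}\label{cubic}
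The algebra $A$ has growth $O(n^3)$.
\end{lemma}
\begin{proof}
Fix $n\ge1$, and let $m\ge2$ be least with $\ell_m>2n$.
Call the cycle at $i$ \emph{long} if $\nu(i)\ge m$.
Since $\ell_j/D_j=2^{-j}$ and $\ell_{m-1}\le2n$, we have
\begin{equation}\label{sum}
\sum_{j<m}(2n/D_j+1)\ell_j\le8n.
\end{equation}

A word $w$ of length at most $n$, applied to $\omega=(i,r)$, either gives $0$ or traces a path to some $\omega'$ and gives $\theta\theta'\omega'$.
Here $\theta'$ is the weight collected on long cycles, and
\[\theta=(1+t)^{\alpha}\prod_{j<m}p_j^{\alpha_j},\qquad|\alpha|\le n,\quad|\alpha_j|\le n/\ell_j+2.\]
The last bound holds because, apart from the first and last cycles visited, a net factor $p_j^{\pm1}$ requires a full circuit.
On clearing denominators, we see that the possible $\theta$ span a $k$-space of dimension $O(n)$.
A closed path of length at most $2n$ cannot wind round a long cycle, so $\theta'$ depends only on $\omega$ and $\omega'$.
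At most one long cycle is attached in $[i-n,i+n]$, so by \eqref{sum} there are $O(n)$ possibilities for $\omega'$.
Thus the vectors $w\omega$ span a $k$-space of dimension $O(n^2)$.

The linear relations among these vectors do not involve $\theta'$.
They are the same for all $\omega$ at distance more than $n$ from the line, and we count these $\omega$ as one \emph{type}.
For any other $\omega$, the relations depend only on its signed distance from $(i,0)$ and on the window
\[\bigl(\min(\nu(i+h),m)\bigr)_{|h|\le n}.\]
We take these data as its type.

Fix the central value $j$ of the window, and let its largest value $q$ occur at $h$.
The pair $(q,h)$ determines $i$ modulo $D_q$, and hence the window.
Now $h$ is a multiple of $D_j$, and $q\ge m-2$ because $D_{m-2}\le2n$.
So at most $3(2n/D_j+1)$ windows have central value $j$.
For each there are $\ell_j$ positions on the cycle if $j<m$, and $2n+1$ if $j=m$.
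By \eqref{sum} there are $O(n)$ types.

Evaluation at one basis vector of each type is injective on the span in $A$ of the words of length at most $n$.
That span therefore has dimension $O(n^3)$.
\end{proof}

Grade $A$ by displacement along the line, so that $b$ has degree $1$ while $c$ and $u$ have degree $0$.
Let $e=b^{-1}b$ be the projection onto the line.
Note that $t=u-1$ is a central element of $A$.

\begin{lemma}\label{kills}
If $N$ is simple and the action of $kS$ on $\Ind_y(N)$ factors through $A$, then $te$ annihilates $\Ind_y(N)$.
\end{lemma}
\begin{proof}
The elements of $\mathcal D=eA_0e$ are multiplications by functions $\mathbb Z\to R$.
By the proof of Lemma~\ref{cubic}, each such function has period a power of $2$.
We check that all functions with such a period occur.
The element $ec^{\ell_j}e$ has domain $\{\nu\le j\}$ and equals $p_j$ on $\{\nu=j\}$.
Taking the complement of its domain and conjugating by powers of $b$, we find that the characteristic function of every residue class modulo $D_{j+1}$ lies in the span of $E(S)$.
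One such class lies in $\{\nu=j\}$, and translating it shows that $p_j^{\pm1}e\in\mathcal D$.
Hence $Re\subseteq\mathcal D$, which completes the check.
It follows that $te$ lies in the Jacobson radical of $\mathcal D$.

We may assume that $e$ does not annihilate $\Ind_y(N)$ and, moving $y$ within its orbit, that $e\in y$.
Identify $N$ with the coordinate at $y$.
It is the common eigenspace of $E(S)$ for the character $y$, so it is preserved by $\mathcal D$, which commutes with $E(S)$.
For each $j$, exactly one residue class modulo $D_j$ acts as the identity on $N$.
If $s$ fixes $y$, then $ese$ has the same germ, maps $N$ onto itself, and translates residue classes by its degree.
That degree is divisible by every $D_j$, so $ese\in\mathcal D$.

Thus $N$ is a simple $\mathcal D$-module, and $tN=0$.
Since $t$ is central and $N$ generates the induced module, the result follows.
\end{proof}

\begin{theorem}\label{sharp}
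Let $k$ be finite or countably infinite.
There are a $3$-generated inverse monoid $S$ and a simple $kS$-module $M$ such that $kS/\Ann(M)$ has growth $O(n^3)$, but $\Ann(M)$ is not the annihilator of any $\Ind_y(N)$ with $N$ simple.
\end{theorem}
\begin{proof}
Lemma~\ref{graded} gives a simple $A$-module $M$ with $tbM\ne0$.
Since $b=be$, we have $teM\ne0$.
Now apply Lemmas~\ref{cubic} and~\ref{kills}.
\end{proof}

\subsection{Uncountable fields}

The construction above needs $k[t]$ to be countable.
A variant of the example in \cite{OS} works over every field, at the cost of one more power of $n$.

\begin{proposition}
Over any field, the statement of Theorem~\ref{sharp} holds with $O(n^4)$ in place of $O(n^3)$.
\end{proposition}
\begin{proof}
Let $R$ be the span of the identity and the matrix units $e_{ij}$ with $i<j$ in $\mathbb Z$.
Let $Z$ be a Sturmian subshift; it has no periodic points and has $n+1$ words of length $n$.
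Form $A=(C_Z\otimes R)\rtimes\langle T\rangle$, where $T$ shifts $Z$ and sends $e_{ij}$ to $e_{i+1,j+1}$, and grade $A$ by powers of $T$.
Let $S$ be the inverse monoid generated by $T$, $1+e_{01}$ and the characteristic function of a one-letter cylinder.
Then $S$ spans $A$, and $E(S)$ spans $C_Z$.
Words of length at most $n$ involve $O(n)$ powers of $T$, a subspace of $C_Z$ of dimension $O(n)$, and $O(n^2)$ matrix units.
So $A$ has growth $O(n^4)$.

Let $\Ind_y(N)$ be an $A$-module, with $N$ simple.
Each coordinate is the eigenspace of $C_Z$ at a point of $Z$, and so is preserved by $R$.
That point is not periodic, so the elements of $S$ fixing it have degree $0$.
Each coordinate is therefore a simple $R$-module, and is killed by the nil ideal spanned by the $e_{ij}$.
Thus $e_{01}$ annihilates $\Ind_y(N)$.
But $(e_{01}T)^n=e_{0n}T^n\ne0$, so by Lemma~\ref{graded} it does not annihilate every simple $A$-module.
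\end{proof}

For a fixed uncountable field, the best exponent in Theorem~\ref{main}(c) for equality of annihilators therefore lies between $3$ and $4$.
We leave its value open.

\end{document}
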